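\documentclass[10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\GEN}[1]{\langle #1\rangle}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Sh}{Sh}
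\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}

\title[Rational group algebras of almost simple groups]{Almost simple groups are not determined by their rational group algebras and character tables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that non-isomorphic finite almost simple groups can have isomorphic rational group algebras and the same character table, power maps included. Moreover, every positive integer is the exact number of groups sharing the character table of some almost simple group.
\end{abstract}

\maketitle

\section{Introduction}

The rational group algebra of a finite group records the degree, the field of values and the local Schur indices of each irreducible character. One would like to know when this suffices to recover the group.

\begin{quote}
\textbf{Isomorphism Problem for rational group algebras}: For which classes of finite groups does $\Q G\cong \Q H$, with $G$ and $H$ in the class, force $G\cong H$?
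\end{quote}

For solvable groups the positive answers run out early. Perlis and Walker gave one for abelian groups \cite{PW}, and Garc\'ia-Bl\'azquez and del R\'io gave one for metacyclic groups, that is, for cyclic extensions of cyclic groups \cite{GdR}. On the other hand, Dade constructed non-isomorphic metabelian groups whose group algebras agree over every field \cite{Dade71}, and Hertweck constructed non-isomorphic solvable groups whose group rings agree even over $\Z$ \cite{Her}.

Groups close to being simple are much more rigid. The character table of a finite group determines its chief factors \cite{KLST}. Tong-Viet proved that a non-abelian simple group is determined, among all finite groups, by its complex group algebra (see \cite{TV}), and the same holds for quasisimple groups \cite{BNOT}. The next class to consider is that of the \emph{almost simple} groups, those lying between a non-abelian simple group $S$ and $\Aut(S)$. Bian and Yang recently found arbitrarily large families of almost simple groups with isomorphic complex group algebras, answering Problem~21.59(a) of the Kourovka Notebook \cite{BY}.

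The complex group algebra only records the character degrees. So one might still expect almost simple groups to be determined by their rational group algebras, or by their character tables. Brauer proposed a yet finer invariant, the character table together with its power maps \cite{Bra}. Non-isomorphic groups which share it are called \emph{Brauer pairs}. The first ones, due to Dade, were $p$-groups \cite{Dade64}.

We show that all these invariants together fail to determine an almost simple group, even when the socle has prime index. In particular, the theorem of \cite{GdR} on cyclic extensions of cyclic groups has no counterpart for cyclic extensions of simple groups.

\begin{maintheorem}\label{Main}
Let $\ell\ge 5$ and $p$ be primes and let $q$ be a power of $p$ with $q>1$ and $q\equiv 1 \bmod \ell$. There are almost simple groups $G_1,\dots,G_{\ell-1}$, each containing $\PSL_\ell(q^\ell)$ with index $\ell$, such that the following hold for all $a$ and $b$.
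\begin{enumerate}
\item $\Q G_a\cong \Q G_b$.
\item $G_a$ and $G_b$ have the same character table and power maps.
\item $G_a\cong G_b$ if and only if $b\equiv \pm p^ia \bmod \ell$ for some $i\ge 0$.
\item Every finite group with the same character table as $G_1$ is isomorphic to one of $G_1,\dots,G_{\ell-1}$.
\end{enumerate}
\end{maintheorem}

\begin{maincorollary}\label{Cor}
For every $n\ge 1$ there is a character table which belongs to exactly $n$ groups up to isomorphism, and such that these groups are almost simple, have the same power maps, and have isomorphic rational group algebras.
\end{maincorollary}

The choice of groups comes from \cite{BY}, which contains the example with socle $\PSL_5(11^5)$, and statement (3) is standard. Our contribution is (1), (2) and (4). We make no claim about the group rings of the $G_a$ over $\Z$, or over fields whose characteristic divides $|G_a|$.

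Section~\ref{SecPrelim} fixes the notation and states the results of Shintani, Zelevinsky, and Benard and Schacher on which we rely. In Section~\ref{SecSketch} we define the groups, prove (3) and outline the rest of the argument. Sections~\ref{SecClasses}, \ref{SecCharacters} and~\ref{SecAlgebra} show, in this order, that the conjugacy classes, the irreducible characters and the Wedderburn components of $G_a$ can be described without reference to $a$. Section~\ref{SecFamily} proves (4) and Corollary~\ref{Cor}.

\section{Notation and preliminaries}\label{SecPrelim}

Throughout, $\ell$, $p$ and $q=p^f$ are as in Theorem~\ref{Main}, and $\zeta\in\C$ is a primitive $\ell$-th root of unity. Exponents of $\zeta$ are read in $\F_\ell$.

\subsection{Finite fields}

Let $F=\F_{q^\ell}$ and $F_0=\F_q$, let $\sigma$ be the automorphism $c\mapsto c^q$ of $F$, and let $\Nm:F^\times\to F_0^\times$ be the norm. As $\ell$ divides $1+q+\dots+q^{\ell-1}$, we may fix a complex character $\eta$ of $F^\times$ of order $\ell(q-1)$. Then $\omega=\eta^{q-1}$ has order $\ell$, and
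\begin{equation}\label{EqEta}
\eta\circ\sigma=\eta\omega,\qquad \omega\circ\sigma=\omega.
\end{equation}
The kernel of $\omega$ consists of the $\ell$-th powers and contains $F_0^\times$. Both $\eta^\ell$ and $\omega$ are $\sigma$-invariant. Hence, by Hilbert's Theorem~90, there are characters $\eta_0$ and $\omega_0$ of $F_0^\times$ with
\[
\eta^\ell=\eta_0\circ\Nm,\qquad \omega=\omega_0\circ\Nm .
\]
We evaluate these four characters on invertible matrices through the determinant.

\subsection{Character theory}

All groups are finite. We write $\Cl(G)$ for the set of conjugacy classes of $G$, $\Irr(G)$ for the set of its irreducible complex characters, and $\Q(\chi)$ for the field of values of $\chi$. Two groups $G$ and $H$ have the \emph{same character table} if there are bijections $\Cl(G)\to\Cl(H)$ and $\Irr(G)\to\Irr(H)$ which preserve the character values. They have the \emph{same character table and power maps} if the first bijection can be chosen to commute, for each integer $k$, with the maps induced by $x\mapsto x^k$.

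The following facts can be found in \cite[Chapter~6]{Isa}.

\begin{lemma}\label{Clifford}
Let $S$ be a normal subgroup of $G$ of prime index $\ell$ and let $\theta\in\Irr(S)$.
\begin{enumerate}
\item If $\theta$ is not $G$-invariant, then $\theta^G$ is irreducible, vanishes outside $S$, and restricts to $S$ as the sum of the $\ell$ conjugates of $\theta$.
\item If $\theta$ is $G$-invariant, then it has exactly $\ell$ extensions to $G$. They are the products of any one of them with the linear characters of $G/S$.
\item Every irreducible character of $G$ arises as in {\rm(1)} or {\rm(2)}, from a unique $G$-orbit in $\Irr(S)$.
\item $G$ has the same number of fixed points in $\Irr(S)$ and in $\Cl(S)$.
\end{enumerate}
\end{lemma}

\subsection{The general linear groups}

Let $\sigma$ act on matrices entrywise and put
\[
L=\GL_\ell(F),\qquad L_0=\GL_\ell(F_0),\qquad \Gamma=L\rtimes\GEN{\sigma},
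\]
where $\sigma g\sigma^{-1}=\sigma(g)$. Let $Z$ be the group of scalar matrices in $L$.

Let $x=g\sigma^i$ with $g\in L$ and $\ell\nmid i$. Then $x^\ell$ belongs to $L$ and commutes with $x$, so it is conjugate in $L$ to $\sigma^i(x^\ell)$. Its invariant factors therefore have coefficients in $F_0$. Hence the $L$-conjugates of $x^\ell$ which lie in $L_0$ form one conjugacy class of $L_0$, which we denote by $\Sh(x)$. It depends only on the $\Gamma$-class of $x$, and
\begin{equation}\label{EqDet}
\det\Sh(x)=\Nm(\det g),\qquad \Sh(x^k)=\Sh(x)^k\quad\text{if }\ell\nmid k.
\end{equation}

\begin{theorem}[Shintani {\cite[Theorem~1 and \S2]{Shi}}]\label{Shintani}\leavevmode
\begin{enumerate}
\item If $\ell\nmid i$, then $\Sh$ induces a bijection from the set of $L$-conjugacy classes in $L\sigma^i$ to $\Cl(L_0)$.
\item For every $\sigma$-invariant $\xi\in\Irr(L)$ there are an extension $\tilde\xi\in\Irr(\Gamma)$, a character $\xi_0\in\Irr(L_0)$ and a sign $\epsilon$ such that $\tilde\xi(x)=\epsilon\,\xi_0(\Sh(x))$ for all $x\in\Gamma\setminus L$.
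\end{enumerate}
\end{theorem}

Shintani works with one non-trivial coset of $L$, and the other cosets follow from it. Indeed, the maps $x\mapsto x^k$, with $k$ coprime to $|\Gamma|$, are bijections which commute with conjugation and permute the non-trivial cosets transitively. By \eqref{EqDet}, replacing $x$ with $x^k$ applies the same Galois automorphism to both sides of the formula in (2).

Let $U$ be the group of upper unitriangular matrices in $L$. For $I\subseteq\{1,\dots,\ell-1\}$ define a homomorphism $\pi_I:U\to\F_p$ and a linear character $\psi_I$ of $U$ by
\[
\pi_I(g)=\Tr_{F/\F_p}\Big(\sum_{i\in I}g_{i,i+1}\Big),\qquad \psi_I(g)=\zeta_p^{\pi_I(g)},
\]
where $\zeta_p$ is a primitive $p$-th root of unity. The induced characters $\psi_I^L$ are the degenerate Gelfand--Graev characters of $L$.

\begin{theorem}[Zelevinsky {\cite[\S12]{Zel}}]\label{Zelevinsky}
For every $\chi\in\Irr(L)$ there is $I$ such that $\psi_I$ has multiplicity one in $\chi|_U$.
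\end{theorem}

\subsection{Wedderburn components of rational group algebras}

For $\chi\in\Irr(G)$, let $A(\chi)$ be the simple component of $\Q G$ on which $\chi$ does not vanish. It is central simple of degree $\chi(1)$ over $\Q(\chi)$. The algebra $\Q G$ is the product of the $A(\chi)$, with $\chi$ running through representatives of the Galois orbits in $\Irr(G)$.

Square brackets denote Brauer classes. If $M/E$ is a cyclic field extension of degree $\ell$ with group $\GEN{\tau}$ and $\kappa\in E^\times$, then $(M,\tau,\kappa)$ is the cyclic algebra generated by $M$ and an element $y$ with $ym=\tau(m)y$ and $y^\ell=\kappa$. Recall that $[(M,\tau,\kappa^a)]=[(M,\tau,\kappa)]^a$.

The next two lemmas are well known.

\begin{lemma}\label{MultOne}
Let $S\le G$, $\chi\in\Irr(G)$ and $\theta\in\Irr(S)$, and let $E=\Q(\chi,\theta)$. If $\theta$ has multiplicity one in $\chi|_S$, then $[E\otimes_{\Q(\chi)}A(\chi)]=[E\otimes_{\Q(\theta)}A(\theta)]$.
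\end{lemma}

\begin{proof}
Let $e_\chi\in EG$ and $e_\theta\in ES$ be the primitive central idempotents of $\chi$ and $\theta$, and let $e=e_\chi e_\theta$. The algebra $eEGe$ is Brauer equivalent to $EGe_\chi$ and has degree $\theta(1)$. Multiplication by $e_\chi$ is a unital homomorphism $ESe_\theta\to eEGe$ between central simple $E$-algebras of the same degree, so it is an isomorphism.
\end{proof}

\begin{lemma}\label{Uniform}
Let $A=A(\chi)$ have center $E$ and Schur index $m$. Let $A'$ be a central simple $E$-algebra of the same degree with $[A']=[A]^a$, where $a$ is coprime to $m$. Then $A'\cong A$ as $\Q$-algebras.
\end{lemma}

\begin{proof}
The theorem of Benard and Schacher (\cite{BS}, \cite[Theorem~6.1]{Yam}) states that $E$ contains a primitive $m$-th root of unity and that, if $\tau\in\Gal(E/\Q)$ raises it to the $b$-th power, then the local invariants satisfy $\operatorname{inv}_{\mathfrak p}(A)=b\operatorname{inv}_{\tau(\mathfrak p)}(A)$ at every place $\mathfrak p$. Choose $\tau$ with $ab\equiv1\bmod m$. Let $E$ act on the ring $A$ through $\tau$. The resulting $E$-algebra has invariant $\operatorname{inv}_{\tau(\mathfrak p)}(A)=a\operatorname{inv}_{\mathfrak p}(A)$ at $\mathfrak p$. It has the same degree and local invariants as $A'$, so it is isomorphic to $A'$.
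\end{proof}

\section{Sketch of the proof of Theorem~\ref{Main}}\label{SecSketch}

Define $d,t:\Gamma\to\F_\ell$ by
\[
\zeta^{d(g\sigma^i)}=\omega(g),\qquad t(g\sigma^i)=i\qquad(g\in L).
\]
Both are homomorphisms, by \eqref{EqEta}. Their common kernel is $K=Z\,\SL_\ell(F)$, and it contains $L_0$. Put $S=K/Z\cong\PSL_\ell(q^\ell)$. Fix a diagonal matrix $h\in L$ with $d(h)=1$ and let $\delta=hK$. Then
\[
\Delta=\Gamma/K=\GEN{\delta}\times\GEN{\sigma}\cong C_\ell\times C_\ell
\]
acts on $\Cl(S)$ and on $\Irr(S)$. For $0\le a<\ell$ let
\[
\Gamma_a=\{x\in\Gamma : d(x)=a\,t(x)\},\qquad G_a=\Gamma_a/Z.
\]
Thus $S\le G_a\le\Gamma/Z\le\Aut(S)$ and $G_a/S=\GEN{\delta^a\sigma}$. The groups of Theorem~\ref{Main} are those with $a\ne0$. The split extension $G_0$ plays an auxiliary role.

Let $\varphi$ and $\gamma$ be the outer automorphisms of $S$ given by the entrywise $p$-th power and by the inverse transpose. By \cite[Theorem~2.5.12]{GLS},
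\begin{equation}\label{EqOut}
\Out(S)=\GEN{\delta}\rtimes(\GEN{\varphi}\times\GEN{\gamma}),\qquad
\varphi\delta\varphi^{-1}=\delta^p,\qquad \gamma\delta\gamma^{-1}=\delta^{-1},
\end{equation}
where $\varphi$ has order $f\ell$ and $\gamma$ has order $2$. In particular $\sigma=\varphi^f$ is central in $\Out(S)$.

\begin{proposition}\label{Isomorphic}
$G_a\cong G_b$ if and only if $b\equiv\pm p^ia\bmod\ell$ for some $i\ge0$.
\end{proposition}

\begin{proof}
An isomorphism $G_a\to G_b$ preserves the socle $S$. Hence it is conjugation, inside $\Aut(S)$, by its own restriction to $S$. So $G_a\cong G_b$ if and only if $\GEN{\delta^a\sigma}$ and $\GEN{\delta^b\sigma}$ are conjugate in $\Out(S)$. By \eqref{EqOut}, the conjugates of the former are the groups $\GEN{\delta^{\pm p^ia}\sigma}$.
\end{proof}

\begin{example}
For $\ell=5$ and $p=q=11$ we obtain two isomorphism classes of groups of shape $\PSL_5(11^5).5$, namely $G_1\cong G_4$ and $G_2\cong G_3$.
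\end{example}

The idea behind the remaining statements is that, for $a\neq 0$, the quotient $G_a/S$ can be labelled by $d$ instead of $t$. The parameter $a$ only says how the two labels are related. Now $d(x)$ can be read from $\Sh(x)$, while $t(x)$ does not appear in Shintani's formula. This lets us write down the character table of $G_a$ without mentioning $a$. The table gives the degree and the center of each Wedderburn component of $\Q G_a$. We then show that the Brauer class of a component is either independent of $a$, or the $a$-th power of a fixed class of order dividing $\ell$. By Lemma~\ref{Uniform}, the exponent does not affect the component as a $\Q$-algebra.

We use the following observation twice.

\begin{remark}\label{Orbits}
Suppose that $\Delta$ acts on a set in which every point is fixed by $\delta$ or by $\sigma$. If $a\ne0$, then $\GEN{\delta^a\sigma}$ has the same orbits as $\Delta$, because $\Delta=\GEN{\delta^a\sigma}\GEN{\delta}=\GEN{\delta^a\sigma}\GEN{\sigma}$.
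\end{remark}

\section{The conjugacy classes of $G_a$ do not depend on $a$}\label{SecClasses}

In this section $a$ and $b$ are non-zero, and we construct a bijection $\Cl(G_a)\to\Cl(G_b)$ which commutes with the power maps. Outside $S$ it matches elements according to their $\ell$-th powers.

\begin{example}
Let $\ell=5$. Then $h\sigma\in\Gamma_1$ and $h\sigma^3\in\Gamma_2$. These elements lie in different cosets of $L$, but both have fifth power $h\,\sigma(h)\cdots\sigma^4(h)$. The class of $h\sigma$ will be matched with that of an $L$-conjugate of $h\sigma^3$.
\end{example}

We begin with the classes inside $S$. Let $u\in\SL_\ell(\F_p)$ be the unipotent Jordan block of size $\ell$. We call a class of $S$ \emph{exceptional} if it lies in the $\GEN{\delta}$-orbit of the class of $uZ$.

\begin{lemma}\label{Inner}
Every non-exceptional class of $S$ is fixed by $\delta$. Every exceptional class is fixed by $\sigma$, and all the characters of $S$ take rational values on it.
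\end{lemma}

\begin{proof}
Let $g\in K$. If $C_L(g)\not\subseteq K$, then $L=KC_L(g)$ and $\delta$ fixes the class of $gZ$. We view $F^\ell$ as an $F[g]$-module.

Suppose that this module is decomposable, with a summand of dimension $m$, where $0<m<\ell$. Take $c\in F^\times$ with $\omega(c)\ne1$. The map which is multiplication by $c$ on this summand and the identity on a complement lies in $C_L(g)$. It has determinant $c^m$, so it is not in $K$.

Otherwise the module is $F[X]/(P^m)$ with $P$ irreducible and $m\deg P=\ell$. Since $\ell$ is prime, $m=1$ or $\deg P=1$. If $m=1$, then $F[g]$ is a field, and the determinant on it is the norm to $F$, which is surjective. So again $C_L(g)\not\subseteq K$. If $\deg P=1$, then $g$ is a scalar multiple of an $L$-conjugate of $u$, and the class of $gZ$ is exceptional. This proves the first statement.

Clearly $\sigma$ fixes $u$. If $p\nmid k$, then $u^k$ is conjugate to $u$ in $\GL_\ell(\F_p)$, which is contained in $K$. This proves the second statement for the class of $uZ$. It passes to the other exceptional classes because $\delta$ commutes with $\sigma$ and permutes $\Irr(S)$.
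\end{proof}

The classes outside $K$ are not separated by $\Sh$ alone, so we need a second invariant. For $x=g\sigma^i\in\Gamma_a$ put
\[
\lambda_a(x)=\eta(g)\,\zeta^{-ai^2/2}.
\]

\begin{lemma}\label{Lambda}
The map $\lambda_a$ is a linear character of $\Gamma_a$ which agrees with $\eta$ on $K$. For $x\in\Gamma_a$ and $w\in L$ we have
\begin{equation}\label{EqConj}
\lambda_a(wxw^{-1})=\lambda_a(x)\,\zeta^{-t(x)d(w)}.
\end{equation}
\end{lemma}

\begin{proof}
Let $x=g\sigma^i$ and $x'=g'\sigma^j$ be in $\Gamma_a$. Then $xx'=g\,\sigma^i(g')\,\sigma^{i+j}$ and $\omega(g')=\zeta^{aj}$. By \eqref{EqEta},
\[
\lambda_a(xx')=\eta(g)\eta(g')\,\zeta^{aij-a(i+j)^2/2}=\lambda_a(x)\lambda_a(x').
\]
The restriction to $K$ is clear. Finally, $\Gamma_a$ is normal in $\Gamma$ and $wxw^{-1}=wg\,\sigma^i(w)^{-1}\sigma^i$. As $\eta(w\,\sigma^i(w)^{-1})=\omega(w)^{-i}$, we obtain \eqref{EqConj}.
\end{proof}

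Consider the following set, whose definition does not involve $a$:
\[
\mathcal P=\{(C,\rho)\in\Cl(L_0)\times\C^\times : \omega_0(C)\ne1,\ \rho^\ell=\eta_0(C)\}.
\]

\begin{lemma}\label{Outer}
The map $x\mapsto(\Sh(x),\lambda_a(x))$ induces a bijection from the set of conjugacy classes of $\Gamma_a$ outside $K$ to $\mathcal P$.
\end{lemma}

\begin{proof}
Let $x\in\Gamma_a\setminus K$. Then $t(x)\ne0$ and $d(x)=a\,t(x)\ne0$. By \eqref{EqDet},
\begin{equation}\label{EqD}
\omega_0(\Sh(x))=\zeta^{d(x)}\qquad\text{and}\qquad \eta_0(\Sh(x))=\lambda_a(x)^\ell .
\end{equation}
So the map takes values in $\mathcal P$, and it is constant on classes.

Suppose that $x$ and $x'$ have the same image. Then $d(x)=d(x')$ by \eqref{EqD}, and hence $t(x)=t(x')$. By Theorem~\ref{Shintani}(1), $x'=wxw^{-1}$ with $w\in L$. Now \eqref{EqConj} gives $d(w)=0$, so $w\in K\subseteq\Gamma_a$.

Let $(C,\rho)\in\mathcal P$ and write $\omega_0(C)=\zeta^{ai}$, so that $\ell\nmid i$. By Theorem~\ref{Shintani}(1) there is $x\in L\sigma^i$ with $\Sh(x)=C$. By \eqref{EqDet}, $d(x)=ai$, so $x\in\Gamma_a$. By \eqref{EqD}, $\rho/\lambda_a(x)$ is a power of $\zeta$. Hence, by \eqref{EqConj}, some $L$-conjugate of $x$ has image $(C,\rho)$.
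\end{proof}

We call $(\Sh(x),\lambda_a(x))$ the \emph{label} of $x$.

\begin{proposition}\label{Classes}
There is a bijection $\Cl(G_a)\to\Cl(G_b)$ which is the identity on the classes contained in $S$, and which maps the class of $xZ$ to that of $x'Z$ whenever $x\in\Gamma_a\setminus K$ and $x'\in\Gamma_b\setminus K$ have the same label. It commutes with all the power maps.
\end{proposition}

\begin{proof}
By Lemma~\ref{Inner} and Remark~\ref{Orbits}, the $G_a$-classes contained in $S$ are the $\Gamma/Z$-classes contained in $S$. The same holds for $G_b$.

The classes of $G_a$ outside $S$ correspond to the orbits of $Z$, acting by multiplication, on the classes of $\Gamma_a$ outside $K$. Multiplication by the scalar $c$ changes the label $(C,\rho)$ into $(\Nm(c)C,\eta(c)^\ell\rho)$. This action on $\mathcal P$ does not involve $a$, so Lemma~\ref{Outer} gives the bijection.

On $S$ it clearly commutes with the power maps. Let $x\in\Gamma_a\setminus K$ and $x'\in\Gamma_b\setminus K$ have label $(C,\rho)$. If $\ell\nmid k$, then $x^k$ and $x'^k$ both have label $(C^k,\rho^k)$. If $\ell\mid k$, then $x^k$ and $x'^k$ lie in $K$, and they are conjugate in $L$ because $x^\ell$ and $x'^\ell$ are. So $x^kZ$ and $x'^kZ$ lie in the same $\Gamma/Z$-class of $S$.
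\end{proof}

\section{The character table of $G_a$ does not depend on $a$}\label{SecCharacters}

We keep $a$ and $b$ non-zero, and we express the values of the irreducible characters of $G_a$ in terms of labels.

\begin{example}\label{ExLinear}
As $a\ne0$, the linear characters of $G_a/S$ are the maps $xZ\mapsto\zeta^{m\,d(x)}$ with $m\in\F_\ell$. By \eqref{EqD}, their values at the label $(C,\rho)$ are $\omega_0(C)^m$, whatever $a$ is.
\end{example}

\begin{lemma}\label{Stabilizers}
Every $\theta\in\Irr(S)$ is fixed by $\delta$ or by $\sigma$. Hence $G_a$ and $\Delta$ have the same orbits on $\Irr(S)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{Inner}, the operator $(\delta-1)(\sigma-1)$ annihilates the characteristic function of each class of $S$. So it annihilates $\theta$, that is, $\theta+\theta^{\delta\sigma}=\theta^\delta+\theta^\sigma$. Irreducible characters are linearly independent, so $\theta$ equals $\theta^\delta$ or $\theta^\sigma$. Now apply Remark~\ref{Orbits}.
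\end{proof}

\begin{proposition}\label{Table}
There is a bijection $\Irr(G_a)\to\Irr(G_b)$ such that corresponding characters agree on the classes matched in Proposition~\ref{Classes}. Thus $G_a$ and $G_b$ have the same character table and power maps.
\end{proposition}

\begin{proof}
By Lemmas~\ref{Clifford} and~\ref{Stabilizers}, we may treat each $\Delta$-orbit in $\Irr(S)$ separately. Let $\theta\in\Irr(S)$.

Suppose that $\Delta$ does not fix $\theta$. The only irreducible character of $G_a$ over $\theta$ is $\theta^{G_a}$. It vanishes outside $S$, and on $S$ it is the sum of the $\Delta$-orbit of $\theta$. We match it with $\theta^{G_b}$.

Suppose that $\Delta$ fixes $\theta$. We first make some choices which do not involve $a$. By Lemma~\ref{Clifford}(2), $\theta$ extends to a character $\chi$ of $L/Z$, which we inflate to $L$. Since $\chi\circ\sigma$ is another extension, $\chi\circ\sigma=\chi\omega^j$ for some integer $j$. By \eqref{EqEta}, the irreducible character $\xi=\chi\eta^{-j}$ of $L$ is $\sigma$-invariant. Let $\tilde\xi$, $\xi_0$ and $\epsilon$ be given by Theorem~\ref{Shintani}(2).

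For $m\in\F_\ell$ define a character of $\Gamma_a$ by
\[
\theta_{a,m}(x)=\tilde\xi(x)\,\lambda_a(x)^j\,\zeta^{m\,d(x)}.
\]
By Lemma~\ref{Lambda}, it agrees on $K$ with $\xi\eta^j=\chi$. So it has $Z$ in its kernel, and it is an extension of $\theta$ to $G_a$. By Lemma~\ref{Clifford}(2) and Example~\ref{ExLinear}, the $\theta_{a,m}$ are the $\ell$ distinct irreducible characters of $G_a$ over $\theta$. If $x$ has label $(C,\rho)$, then
\[
\theta_{a,m}(x)=\epsilon\,\xi_0(C)\,\rho^j\,\omega_0(C)^m .
\]
The right-hand side does not involve $a$, so we may match $\theta_{a,m}$ with $\theta_{b,m}$.
\end{proof}

\section{$\Q G_a$ does not depend on $a$}\label{SecAlgebra}

Equality of character tables does not imply that the rational group algebras are isomorphic.

\begin{example}
The dihedral and quaternion groups of order $8$ have the same character table. The non-commutative component of the rational group algebra is $M_2(\Q)$ for the first, and a division algebra for the second.
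\end{example}

So we have to compute Brauer classes. The difficult components come from the characters of $S$ which are fixed by $\delta$ but not by $\sigma$. We compare them with components of the split extension $G_0$.

\begin{lemma}\label{Split}
If $\theta\in\Irr(S)$ is fixed by $\delta$ but not by $\sigma$, then $\theta^{G_0}$ has Schur index $1$ over $\Q$.
\end{lemma}

\begin{proof}
Let $X=U\GEN{\sigma}$ and $D=\{\diag(c^{\ell-1},\dots,c,1):c\in\F_p^\times\}$. The group $D$ lies in $K$, normalizes $U$ and commutes with $\sigma$. Moreover $XD\cap Z=1$, so we view $XD$ as a subgroup of $G_0$.

As $\theta$ extends to $L/Z$, Theorem~\ref{Zelevinsky} gives a set $I$ such that $\psi_I$ has multiplicity one in $\theta|_U$. Since $\pi_I$ is $\sigma$-invariant, $\psi_I$ extends to a linear character $\psi$ of $X$ with $\psi(\sigma)=1$. We have $G_0=SX$ and $S\cap X=U$, so Mackey's formula gives
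\[
\langle\theta^{G_0},\psi^{G_0}\rangle=\langle\theta|_U,\psi_I\rangle=1.
\]
By \cite[Corollary~10.2]{Isa}, it is enough to show that $\psi^{G_0}$ is afforded by a representation over $\Q$.

This is clear if $I$ is empty. Otherwise, note that the element of $D$ with parameter $c$ multiplies each entry $g_{i,i+1}$ of $g\in U$ by $c$. Hence $\pi_I$ extends to a surjective homomorphism $XD\to\F_p\rtimes\F_p^\times$ which kills $\sigma$, and $X$ is the preimage of $\F_p$. So $\psi^{XD}$ is inflated from the character of $\F_p\rtimes\F_p^\times$ induced by a non-trivial character of $\F_p$. That character is afforded by the vectors of sum zero in the rational permutation module on $\F_p$. Therefore $\psi^{XD}$ and $\psi^{G_0}$ are afforded over $\Q$.
\end{proof}

\begin{lemma}\label{Power}
Let $\theta\in\Irr(S)$ be not fixed by $\Delta$, and let $\chi_a=\theta^{G_a}$. Put $M=\Q(\theta)$ and $E=\Q(\chi_1)$, and suppose that $M\ne E$. Then $A(\chi_1)$ has Schur index $1$ or $\ell$, and $[A(\chi_a)]=[A(\chi_1)]^a$ in the Brauer group of $E$ for $0<a<\ell$.
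\end{lemma}

\begin{proof}
Let $\mathcal O$ be the $\Delta$-orbit of $\theta$. It has $\ell$ elements, each with field of values $M$. For $a\neq0$, the character $\chi_a$ vanishes outside $S$ and restricts to the sum of $\mathcal O$. Hence $\Q(\chi_a)=E\subseteq M$, and $\Gal(M/E)$ acts freely on $\mathcal O$. Since $M\ne E$, this group has order $\ell$ and is transitive on $\mathcal O$.

\medskip\noindent\underline{Claim}. $\theta$ is fixed by $\delta$ and not by $\sigma$.

Write $\theta^\delta=\theta^\tau$ with $\tau\in\Gal(M/E)$. By Lemma~\ref{Inner}, $\theta^\delta$ agrees with $\theta$ on the non-exceptional classes, and $\theta^\tau$ agrees with $\theta$ on the exceptional ones. So $\theta^\delta=\theta$. As $\Delta$ does not fix $\theta$, the claim follows.

\medskip
In particular $\chi_0$ is irreducible too, and from now on we allow $0\le a<\ell$. Write $B=A(\theta)=\Q Se$, with $e$ a primitive central idempotent of $\Q S$, and identify the center of $B$ with $M$ through $\theta$. The elements of $\mathcal O$ are Galois conjugate, so $\Gamma$ fixes $e$ and acts on $B$ by conjugation. By the claim, $h$ acts trivially on $M$, and $\sigma$ acts on $M$ as a generator of $\Gal(M/E)$. The irreducible characters of $G_a$ which do not vanish on $e$ are the Galois conjugates of $\chi_a$. Hence
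\[
A(\chi_a)=\Q G_ae=\bigoplus_{i=0}^{\ell-1}Bx_a^i,\qquad\text{where } x_a=(h^a\sigma Z)e .
\]

By the Skolem--Noether Theorem, $h$ acts on $B$ as conjugation by a unit $\beta$ of $B$. Then $\sigma^i(h)$ acts as conjugation by $\beta_i=\sigma^i(\beta)$.

The $\beta_i$ commute with each other. To see this, let $R$ be a complex representation of $L/Z$ whose restriction to $S$ affords $\theta$. It is injective on $B$, and $R(S)$ spans the full matrix algebra. So $R(\beta_i)$ is a scalar multiple of $R(\sigma^i(h)Z)$. These matrices commute, because the $\sigma^i(h)$ are diagonal.

The matrix $h\,\sigma(h)\cdots\sigma^{\ell-1}(h)$ lies in $K$. Let $v$ be its image in $B$, so that $x_a^\ell=v^a$. Since $v$ and $\beta_0\cdots\beta_{\ell-1}$ induce the same automorphism of $B$, we have
\[
v=\kappa\,\beta_0\cdots\beta_{\ell-1}\qquad\text{for some }\kappa\in M^\times .
\]
Put $y_a=\beta^{-a}x_a$. Conjugation by $y_a$ acts on $B$ as $\sigma$. Therefore
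\[
v^a=(\beta^ay_a)^\ell=\beta_0^a\cdots\beta_{\ell-1}^a\,y_a^\ell=(\beta_0\cdots\beta_{\ell-1})^a\,y_a^\ell,
\]
and so $y_a^\ell=\kappa^a$. In particular $\kappa=y_1^\ell$ commutes with $y_1$, which gives $\kappa\in E$.

Let $B^\sigma$ be the ring of fixed points of $\sigma$ in $B$. By Galois descent, it is central simple over $E$ and $B=B^\sigma\otimes_EM$. It commutes with $y_a$, so
\[
A(\chi_a)\cong B^\sigma\otimes_E(M,\sigma,\kappa^a).
\]
For $a=0$ the cyclic algebra is split, and hence $[B^\sigma]=[A(\chi_0)]=1$ by Lemma~\ref{Split}. Thus $[A(\chi_a)]=[(M,\sigma,\kappa)]^a$ for all $a$. As $(M,\sigma,\kappa)$ has degree $\ell$, the lemma follows.
\end{proof}

\begin{proposition}\label{Algebra}
If $a\ne0$, then $\Q G_a\cong\Q G_1$.
\end{proposition}

\begin{proof}
The bijection $\Irr(G_1)\to\Irr(G_a)$ of Proposition~\ref{Table} preserves degrees, fields of values, Galois orbits and restrictions to $S$. So it is enough to show that $A(\chi_1)\cong A(\chi_a)$ as $\Q$-algebras whenever $\chi_1\in\Irr(G_1)$ and $\chi_a\in\Irr(G_a)$ correspond. Let $E$ be their field of values and let $\theta$ be an irreducible constituent of their restriction to $S$. It has multiplicity one, by Lemma~\ref{Clifford}.

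If $\Q(\theta)\subseteq E$, then Lemma~\ref{MultOne} shows that both algebras are Brauer equivalent to $E\otimes_{\Q(\theta)}A(\theta)$. They have the same degree, so they are isomorphic.

Otherwise $\chi_1$ is not an extension of $\theta$. Hence $\Delta$ does not fix $\theta$, and both characters are induced from $\theta$. The isomorphism now follows from Lemmas~\ref{Power} and~\ref{Uniform}.
\end{proof}

\section{The character table determines the family of the $G_a$}\label{SecFamily}

It remains to show that no other group has this character table. We use the following consequence of the classification of finite simple groups \cite[Theorem~6.1]{KLST}. If non-trivial direct powers of two simple groups have the same order, then the exponents are equal, and the simple groups are isomorphic unless they are $A_8$ and $\PSL_3(4)$, or of types $B_m$ and $C_m$.

\begin{proposition}\label{Family}
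If $H$ has the same character table as $G_1$, then $H\cong G_a$ for some $a\ne0$.
\end{proposition}

\begin{proof}
The character table determines the normal subgroups, as unions of classes, and their orders. So $H$ has exactly one proper non-trivial normal subgroup $T$, and $|T|=|S|$. Being minimal normal, $T$ is a direct power of a simple group, and hence $T\cong S$. The normal subgroup $C_H(T)$ does not contain $T$, so it is trivial. We may therefore assume that $S\le H\le\Aut(S)$ and $[H:S]=\ell$.

By \eqref{EqOut}, every element of order $\ell$ in $\Out(S)$ lies in $\Delta$. So we only need to exclude $H/S=\GEN{\sigma}$ and $H/S=\GEN{\delta}$. By Lemma~\ref{Clifford}, the number of irreducible characters of $H$ which do not vanish identically outside $S$ is $\ell$ times the number of classes of $S$ fixed by $H$. The same holds for $G_1$. By Lemma~\ref{Inner} and Remark~\ref{Orbits}, the classes of $S$ fixed by $G_1$ are those fixed by $\Delta$. Comparing the two counts, every class of $S$ fixed by $H$ is fixed by $\Delta$.

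The class of $uZ$ is fixed by $\sigma$ but not by $\delta$. Indeed, if $w\in L$ centralizes $uZ$, then it centralizes $u$, by comparison of eigenvalues. So $w$ is a polynomial in $u$, its determinant is an $\ell$-th power, and $w\in K$. This excludes $H/S=\GEN{\sigma}$.

Let $c$ generate $F^\times$ and let $g=\diag(c,c^{-1},1,\dots,1)$. The class of $gZ$ is not exceptional, so it is fixed by $\delta$. Suppose that $\sigma(g)$ is conjugate to a scalar multiple of $g$. The only repeated eigenvalue of $g$ and of $\sigma(g)$ is $1$, so the scalar is $1$. Then $c^q=c^{\pm1}$, which is impossible because $c$ has order $q^\ell-1$. This excludes $H/S=\GEN{\delta}$.
\end{proof}

Statements (1)--(4) of Theorem~\ref{Main} now follow from Propositions~\ref{Algebra}, \ref{Table}, \ref{Isomorphic} and~\ref{Family}, respectively.

\begin{proof}[Proof of Corollary~\ref{Cor}]
By Dirichlet's Theorem there is a prime $\ell\ge5$ with $\ell\equiv1\bmod 2n$. The subgroup of index $n$ in $\F_\ell^\times$ is cyclic of even order, so it contains $-1$. Again by Dirichlet's Theorem, it is generated by the residue of a prime $p$. Apply Theorem~\ref{Main} with $q=p^{\ell-1}$. By (2), (3) and (4), the groups with the character table of $G_1$ form exactly $[\F_\ell^\times:\GEN{-1,p}]=n$ isomorphism classes. They have the remaining properties by (1) and (2).
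\end{proof}

\begin{thebibliography}{BNOT15}

\bibitem[BS72]{BS}
M.~Benard and M.~M. Schacher, \emph{The Schur subgroup. II}, J. Algebra \textbf{22} (1972), 378--385.

\bibitem[BNOT15]{BNOT}
C.~Bessenrodt, H.~N. Nguyen, J.~B. Olsson and H.~P. Tong-Viet, \emph{Complex group algebras of the double covers of the symmetric and alternating groups}, Algebra Number Theory \textbf{9} (2015), 601--628.

\bibitem[BY26]{BY}
F.~Bian and Y.~Yang, \emph{Almost simple groups with identical character degree multisets}, arXiv:2612.04755 (2026).

\bibitem[Bra63]{Bra}
R.~Brauer, \emph{Representations of finite groups}, Lectures on Modern Mathematics, Vol.~I, Wiley, New York, 1963, 133--175.

\bibitem[Dad64]{Dade64}
E.~C. Dade, \emph{Answer to a question of R. Brauer}, J. Algebra \textbf{1} (1964), 1--4.

\bibitem[Dad71]{Dade71}
E.~C. Dade, \emph{Deux groupes finis distincts ayant la m\^eme alg\`ebre de groupe sur tout corps}, Math. Z. \textbf{119} (1971), 345--348.

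\bibitem[GBdR23]{GdR}
\`A.~Garc\'ia-Bl\'azquez and \'A.~del R\'io, \emph{The isomorphism problem for rational group algebras of finite metacyclic groups}, arXiv preprint (2023).

\bibitem[GLS98]{GLS}
D.~Gorenstein, R.~Lyons and R.~Solomon, \emph{The classification of the finite simple groups, Number 3}, Amer. Math. Soc., Providence, RI, 1998.

\bibitem[Her01]{Her}
M.~Hertweck, \emph{A counterexample to the isomorphism problem for integral group rings}, Ann. of Math. \textbf{154} (2001), 115--138.

\bibitem[Isa76]{Isa}
I.~M. Isaacs, \emph{Character theory of finite groups}, Academic Press, New York, 1976.

\bibitem[KLST90]{KLST}
W.~Kimmerle, R.~Lyons, R.~Sandling and D.~N. Teague, \emph{Composition factors from the group ring and Artin's theorem on orders of simple groups}, Proc. London Math. Soc. (3) \textbf{60} (1990), 89--122.

\bibitem[PW50]{PW}
S.~Perlis and G.~L. Walker, \emph{Abelian group algebras of finite order}, Trans. Amer. Math. Soc. \textbf{68} (1950), 420--426.

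\bibitem[Shi76]{Shi}
T.~Shintani, \emph{Two remarks on irreducible characters of finite general linear groups}, J. Math. Soc. Japan \textbf{28} (1976), 396--414.

\bibitem[TV12]{TV}
H.~P. Tong-Viet, \emph{Simple classical groups of Lie type are determined by their character degrees}, J. Algebra \textbf{357} (2012), 61--68.

\bibitem[Yam74]{Yam}
T.~Yamada, \emph{The Schur subgroup of the Brauer group}, Lecture Notes in Math. 397, Springer, Berlin, 1974.

\bibitem[Zel81]{Zel}
A.~V. Zelevinsky, \emph{Representations of finite classical groups. A Hopf algebra approach}, Lecture Notes in Math. 869, Springer, Berlin, 1981.

\end{thebibliography}

\end{document}
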